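\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\caE}{\mathcal E}
\newcommand{\caG}{\mathcal G}
\newcommand{\caS}{\mathcal S}
\newcommand{\caV}{\mathcal V}
\newcommand{\iu}{\mathrm i}
\newcommand{\ep}[1]{\mathrm e^{#1}}
\newcommand{\ket}[1]{\vert{#1}\rangle}
\newcommand{\braket}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The AKLT chain and product vacua]{A trace bound and the ground state phase of the AKLT chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachmann and Nachtergaele showed that the gapped phases of Product Vacua with Boundary States (PVBS) are labelled by the numbers of particles bound to the two edges, and that the AKLT chain lies in the phase with one particle at each edge. We give short proofs of both theorems. The AKLT chain is joined to a PVBS model through its $q$-deformation, along which a single weighted trace bounds the gap below by $1/162$, for all lengths and all $q\in(0,1]$. For the PVBS models, the only estimate needed is the probability that a particle is far from its edge.
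\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This paper is about the two theorems of \cite{BN}. The first classifies the PVBS chains introduced in \cite{BN0} by two integers $n_L$ and $n_R$. The second, which is the main result there, places the AKLT chain \cite{AKLT} in the class $n_L=n_R=1$. They are Theorems~\ref{thm:PVBS} and~\ref{thm:AKLT} below.

Let us fix the setting. An orthogonal projection $h$ on two neighboring sites defines a Hamiltonian
\[
H_{[a,b]}=\sum_{x=a}^{b-1}h_{x,x+1}
\]
on every finite interval $I=[a,b]$. In all our models the kernel $\caG_I$ of $H_I$ is nonzero. We write $G_I$ for the projection onto it, abbreviate the index $[1,N]$ to $N$, and denote by $\gamma_N$ the smallest nonzero eigenvalue of $H_N$. For $\Gamma=\bbZ$, $[1,\infty)$ or $(-\infty,0]$, let $\caS^\Gamma$ be the set of weak-$*$ limit points of ground states on $\Gamma\cap[-N,N]$. Equivalently, it consists of the states that vanish on every $h_{x,x+1}$. Ground states can also be defined by local stability, and the appendix shows that this gives the same sets for the models in both theorems. The state space of the $m\times m$ matrices is denoted $\caE_m$.

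A \emph{gapped path} is a $C^1$ curve of translation invariant interactions of bounded range, indexed by $s\in[0,1]$, such that the gap above the lowest eigenvalue has a positive lower bound independent of $s$ and of the interval. The paths we construct are smooth and consist of nearest neighbor projections. They can be concatenated after a reparametrization making them constant near their ends. As in \cite{BN}, automorphisms are obtained from the following general theorem, the only result that we quote without proof.

\begin{thm}[{\cite[Sections 2 and 5]{BMNS}}]\label{thm:flow}
Given a gapped path, there is for each $\Gamma$ an automorphism $\alpha$ of the quasi-local algebra such that
\begin{equation}\label{auto}
\caS^\Gamma_1=\{\omega\circ\alpha:\omega\in\caS^\Gamma_0\}.
\end{equation}
It is quasi-local, in that it obeys a Lieb--Robinson bound with faster than polynomial decay. It is the limit of unitary conjugations which obey the same bound and map the finite volume ground state spaces onto each other.
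\end{thm}

The work therefore lies in bounding gaps. On the path of \cite{BN}, the matrix product representation degenerates at the PVBS end. The proof there diagonalizes the transfer operator, builds a basis of ground states that survives the limit, and controls the singular terms by power series expansions. We use a different path, which keeps a quantum group symmetry until it reaches a classical Hamiltonian. The operator that governs the gap then lives on four multiplets, and its weighted trace does not depend on the length of the chain. Two multiplets are ground states, and they leave too little of the trace for the other two. This gives the ground state spaces and the uniform gap together, without computing any overlap of ground states. The classical Hamiltonian is in turn a limit of PVBS models.

Several ingredients have a history. The gap criterion is Nachtergaele's martingale method \cite{N} as sharpened by Spitzer and Starr \cite{SS}, whose paper is the closest to ours in technique. They combine quantum group symmetry with a $2\times2$ trace for the XXZ chain, and treat the undeformed AKLT chain by an explicit diagonalization, which gives a better constant than ours at that point. The $q$-deformed AKLT chain and its ground states come from \cite{BMNR,KSZ}, and its classical limit is discussed in \cite{SPKK}. Grouping sites into blocks to prove a gap goes back to \cite{FNW}. Our contribution is to join these models to the PVBS family at the classical point, and the two estimates in Lemmas~\ref{lem:factor} and~\ref{lem:trace}.

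After \cite{BN}, much larger classes of frustration free chains were classified in \cite{BO,O}, by longer arguments that allow the range of the interaction to increase. The AKLT chain is connected to a trivial Hamiltonian in \cite{MT} with the help of the theory of injective matrix product states. A finite size criterion gives PVBS gaps in a perturbative regime in \cite{LN}. We use none of these results. Nor do we address the $SO(2J+1)$ chains, for which \cite{BN} proposes a path without completing the gap estimate.

\section{Product vacua and their edge states}

Each site carries $\bbC^{n+1}$, with orthonormal basis $e_0,\dots,e_n$. We regard $e_0$ as an empty site and $e_i$ as a particle of type $i$, and write $\ket{ij}=e_i\otimes e_j$. Let $\lambda_0=1$, let $\lambda_1,\dots,\lambda_n$ be positive and different from $1$, and let $\theta_{ij}=-\theta_{ji}$ be real. The PVBS interaction is the projection onto the span of the orthogonal vectors
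\begin{equation}\label{pvbs}
\ket{ii}\quad(1\le i\le n),\qquad
\lambda_i\ket{ij}-\ep{\iu\theta_{ij}}\lambda_j\ket{ji}\quad(0\le i<j\le n).
\end{equation}
The sets $\Lambda_L=\{i:\lambda_i<1\}$ and $\Lambda_R=\{i:\lambda_i>1\}$ of left and right particles have $n_L$ and $n_R$ elements. Reflecting the chain inverts the $\lambda_i$ and so exchanges the two sets. We fix $r<1$ such that $\min\{\lambda_i,\lambda_i^{-1}\}\le r$ for all $i\ge1$.

\begin{prop}[Gap bound]\label{prop:PVBS}
There is an integer $\ell$, depending only on $n$ and $r$, such that
\[
\inf_{N\ge2}\gamma_N\ge\frac1{324}\min_{2\le m\le3\ell}\gamma_m .
\]
\end{prop}

\begin{thm}[PVBS classes]\label{thm:PVBS}
For a PVBS model, $\caS^\bbZ$ contains only the vacuum, while $\caS^{[1,\infty)}$ and $\caS^{(-\infty,0]}$ are isomorphic, as convex sets, to $\caE_{2^{n_L}}$ and $\caE_{2^{n_R}}$. For two PVBS models the following are equivalent:
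\begin{enumerate}
\item[(i)] they have the same $n_L$ and the same $n_R$;
\item[(ii)] they are joined by a gapped path;
\item[(iii)] on each $\Gamma$, \eqref{auto} holds with a quasi-local automorphism.
\end{enumerate}
\end{thm}

We first prove the gap criterion, which will also serve in the next section. We then show that the ground state projections almost factorize, and deduce the two statements.

\subsection{The martingale criterion}

The next lemma is the nearest neighbor case of the bound in \cite{SS}. We follow the two Cauchy--Schwarz steps given there, and replace the induction by a triangle inequality.

\begin{lemma}\label{lem:mart}
Let $p_1,\dots,p_{K-1}$ be orthogonal projections with $[p_j,p_k]=0$ for $|j-k|\ge2$. Let $\Pi_k$ project onto $\bigcap_{j<k}\ker p_j$, with $\Pi_0=\Pi_1=1$. If
\begin{equation}\label{mart}
\|(1-p_k)\Pi_k-\Pi_{k+1}\|\le\tfrac23\qquad(2\le k<K),
\end{equation}
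then $\sum_kp_k\ge\frac1{162}(1-\Pi_K)$.
\end{lemma}

\begin{proof}
The projections $E_k=\Pi_k-\Pi_{k+1}$, $0\le k<K$, are mutually orthogonal and add up to $1-\Pi_K$. The operator in \eqref{mart} is $(1-p_k)E_k$, and it vanishes for $k=1$. Fix a vector $\psi$ and put $a_k=\|E_k\psi\|$, so that $a_0=0$. If $a_k\neq0$, let $u=E_k\psi/a_k$ and $\tau=\|p_ku\|^2\ge5/9$.

Since $p_k$ commutes with $\Pi_{k-1}$ and $\Pi_{k+1}p_k=0$, the vector $p_ku$ lies in the range of $E_{k-1}+E_k$. Using $u\perp E_{k-1}\psi$, we get
\[
\braket{p_ku}{p_k\psi}=\tau a_k+\braket{(p_k-\tau)u}{E_{k-1}\psi}.
\]
Now $\|(p_k-\tau)u\|^2=\tau(1-\tau)$, so Cauchy--Schwarz on both sides gives
\[
\|p_k\psi\|\ge\sqrt\tau\,a_k-\sqrt{1-\tau}\,a_{k-1}.
\]
Hence $3\|p_k\psi\|+2a_{k-1}\ge\sqrt5\,a_k$, which also holds if $a_k=0$. By the triangle inequality in $\ell^2$,
\[
9\sum_k\|p_k\psi\|^2\ge(\sqrt5-2)^2\sum_ka_k^2\ge\tfrac1{18}\|(1-\Pi_K)\psi\|^2 .\qedhere
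\]
\end{proof}

\subsection{Ground states and gap estimates}

Regard a vector on $I=[1,N]$ as a function $\psi(\sigma)$ of the configuration $\sigma\in\{0,\dots,n\}^N$. By \eqref{pvbs}, it lies in $\caG_I$ exactly when it vanishes on configurations with two adjacent particles of the same type, and
\[
\lambda_j\,\psi(\cdots ji\cdots)=\ep{\iu\theta_{ij}}\lambda_i\,\psi(\cdots ij\cdots)\qquad(i\ne j).
\]
Adjacent transpositions connect all configurations with the same particle content. So no type can occur twice, and each set $S\subseteq\{1,\dots,n\}$ with $|S|\le N$ is the content of at most one ground state, up to a scalar. There is one, given on the configurations with content $S$ by
\begin{equation}\label{gs}
\sigma\longmapsto\prod_x\lambda_{\sigma_x}^{\,x}\prod_{x<y,\ \sigma_x<\sigma_y}\ep{-\iu\theta_{\sigma_x\sigma_y}} .
\end{equation}
After normalization, these vectors form an orthonormal basis $\{\psi_I^S\}$ of $\caG_I$. Let $P_I^L$, $P_I^R$ and $P_I^0$ project onto the span of those with $S\subseteq\Lambda_L$, $S\subseteq\Lambda_R$ and $S=\emptyset$, respectively. Then
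\begin{equation}\label{LR}
P^L_IP^R_I=P^0_I .
\end{equation}

\begin{lemma}\label{lem:factor}
Let $I$ be the union of consecutive intervals $A,B,C$, where $|A|,|C|\ge\ell\ge n$ and $B$ may be empty. Then
\[
\|G_I-P_A^L\otimes P_B^0\otimes P_C^R\|\le\delta_\ell:=r^{\ell+1-n}\sqrt{\frac n{1-r^2}} .
\]
\end{lemma}

\begin{proof}
Take $I=[1,N]$, fix $S$, and consider the probability distribution $|\psi_I^S(\sigma)|^2$. If a left particle $i$ sits at $x>n$, then one of the sites $1,\dots,n$ is empty. Move $i$ to the first such site. For given $i$ and $x$ this map is injective, and by \eqref{gs} it multiplies the probability by at least $r^{-2(x-n)}$. Hence $i$ sits at $x$ with probability at most $r^{2(x-n)}$. The reflected bound holds for right particles. Summing over particles and positions, we find that with probability at least $1-\delta_\ell^2$ all left particles are in $A$ and all right particles are in $C$.

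Restricting to this event fixes the particle contents of $A$, $B$ and $C$, an operation that commutes with $H_A$, $H_B$ and $H_C$. The restriction of $\psi_I^S$ is therefore a multiple of
\[
\chi^S=\psi_A^{S\cap\Lambda_L}\otimes\psi_B^\emptyset\otimes\psi_C^{S\cap\Lambda_R},
\]
and $|\braket{\chi^S}{\psi_I^S}|^2\ge1-\delta_\ell^2$. The projections onto $\psi_I^S$ and $\chi^S$ thus differ by at most $\delta_\ell$ in norm. The operator in the lemma is the orthogonal direct sum over $S$ of these differences.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:PVBS}]
Choose $\ell\ge n$ with $\delta_\ell\le2/9$. We may assume that $N\ge2\ell$. Cut $[1,N]$ into blocks $B_1,\dots,B_K$ of length $\ell$, except for the last, whose length is in $[\ell,2\ell)$. We apply Lemma~\ref{lem:mart} to $p_k=1-G_{B_k\cup B_{k+1}}$, for which $\Pi_k=G_{B_1\cup\dots\cup B_k}$ when $k\ge2$.

For $j<k$, let $Q_{j,k}$ act as $P^L$ on $B_j$, as $P^R$ on $B_k$, and as $P^0$ in between. By Lemma~\ref{lem:factor}, the projections $1-p_k$, $\Pi_k$ and $\Pi_{k+1}$ are within $\delta_\ell$ of $Q_{k,k+1}$, $Q_{1,k}$ and $Q_{1,k+1}$. By \eqref{LR}, $Q_{k,k+1}Q_{1,k}=Q_{1,k+1}$. The norm in \eqref{mart} is therefore at most $3\delta_\ell\le2/3$. Each bond lies in at most two of the intervals $B_k\cup B_{k+1}$, so with $\gamma=\min_{2\le m\le3\ell}\gamma_m$,
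\[
2H_N\ge\sum_kH_{B_k\cup B_{k+1}}\ge\gamma\sum_kp_k\ge\frac\gamma{162}(1-G_N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PVBS}]
If $\omega\in\caS^\Gamma$ and $I\subset\Gamma$, Lemma~\ref{lem:factor} gives $\omega(P^L_A\otimes P^0_B\otimes P^R_C)\ge1-\delta_\ell$. On $\bbZ$ we can fix any $B$ and let $\ell\to\infty$, so $\omega$ is the vacuum.

On $[1,\infty)$, the observables act irreducibly on the Hilbert space spanned by the configurations with finitely many particles. For $S\subseteq\Lambda_L$ the function \eqref{gs} is square summable there. The vectors $\psi^S_{[1,\ell]}$, continued by empty sites, thus converge to $2^{n_L}$ orthonormal vectors. Density matrices on their span give elements of $\caS^{[1,\infty)}$, which are distinct by irreducibility. Conversely, every $\omega\in\caS^{[1,\infty)}$ satisfies $\omega(P^L_{[1,\ell]})\to1$. It is therefore the weak-$*$ limit of its compressions by $P^L_{[1,\ell]}$, and along a subsequence these converge to such a density matrix. The other half-line follows by reflection.

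Since $\caE_m$ has dimension $m^2-1$ and $\omega\mapsto\omega\circ\alpha$ is affine and injective, (iii) implies (i). By Theorem~\ref{thm:flow}, (ii) implies (iii).

Assume (i). A permutation of the particle types is implemented by an on-site unitary. This unitary can be smoothly joined to the identity, and conjugation does not change the spectra. So we may suppose that both models have the same sets $\Lambda_L$ and $\Lambda_R$. Interpolate the $\lambda_i$ and $\theta_{ij}$ linearly. The interaction is smooth, and one value of $r$ serves for the whole path. For each $m$ the dimension of $\caG_m$ is constant, so $\gamma_m$ is continuous and has a positive minimum. Proposition~\ref{prop:PVBS} now gives (ii).
\end{proof}

\section{The phase of the AKLT chain}

Each site now carries a spin $1$, and $e_+,e_0,e_-$ is the standard eigenbasis of $S^3$. The AKLT interaction is the projection onto total spin $2$ of two neighboring sites.

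\begin{thm}\label{thm:AKLT}
The AKLT model is joined to every PVBS model with $n_L=n_R=1$ by a smooth gapped path of nearest neighbor interactions. In particular, quasi-local automorphisms map the ground states of one model onto those of the other on finite chains, on both half-infinite chains and on $\bbZ$.
\end{thm}

\subsection{A path through a classical Hamiltonian}

As in \cite{BN}, consider the projection $h(t,D)$ onto the span of
\begin{equation}\label{five}
\begin{gathered}
\ket{{+}{+}},\qquad \ket{{+}0}+t\ket{0{+}},\qquad
\ket{{+}{-}}+D\ket{00}+t^2\ket{{-}{+}},\\
\ket{0{-}}+t\ket{{-}0},\qquad \ket{{-}{-}}.
\end{gathered}
\end{equation}
These vectors are nonzero and mutually orthogonal for all real $t$ and $D$, so $h(t,D)$ is smooth. The AKLT interaction is $h(1,2)$. For $0<t<1$, $h(t,0)$ is the PVBS interaction with $\lambda_-=t$, $\lambda_+=1/t$ and all $\ep{\iu\theta_{ij}}=-1$. Our path has two legs,
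\begin{equation}\label{path}
h(q^2,q+q^3),\quad 1\ge q\ge0,\qquad\text{and}\qquad h(t,0),\quad 0\le t\le\tfrac12,
\end{equation}
which meet at the diagonal interaction $h(0,0)$. Proposition~\ref{prop:PVBS} will take care of the second leg. To study the first, we fix
\[
0<q\le1,\qquad t=q^2,\qquad D=q+q^3,\qquad g=1-h(t,D),\qquad d=t+1+t^{-1}\ge3,
\]
and write $M=\sum_xS^3_x$ for the magnetization.

\subsection{Three properties of the deformed chain}

The following facts are standard consequences of $U_q(\mathfrak{su}(2))$ invariance. We check them directly.

\smallskip
\emph{(a) Multiplets.} Let $k=q^{S^3}$, let $b$ be the shift $e_+\mapsto e_0\mapsto e_-\mapsto0$, and set
\[
F=\sum_{x=1}^N(k^{-1})^{\otimes(x-1)}\otimes b\otimes k^{\otimes(N-x)} .
\]
This operator lowers $M$ by one. Put $c(m)=(t^m-t^{-m})/(t-t^{-1})$, read as $m$ if $t=1$. The relation $bk=qkb$ removes the cross terms from $[F^*,F]$. As $[b^*,b]=c(S^3)$, the remaining sum telescopes to $[F^*,F]=c(M)$. Hence, if $v\neq0$, $F^*v=0$ and $Mv=jv$, then
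\[
F^*F^pv=\big(c(j)+c(j-1)+\dots+c(j-p+1)\big)F^{p-1}v\qquad(p\ge1).
\]
The function $c$ is odd and strictly increasing. So $j\ge0$, and $F^pv$ first vanishes at $p=2j+1$. We call the span of $v,\dots,F^{2j}v$ a multiplet of spin $j$. It is \emph{invariant}, by which we mean invariant under $M$, $F$ and $F^*$, and on it $M$ has the simple eigenvalues $-j,\dots,j$. Every invariant subspace is an orthogonal sum of multiplets: take $v$ with maximal magnetization, and repeat in the orthogonal complement.

For $N=2$, we have $F=b\otimes k+k^{-1}\otimes b$, which maps each of the first four vectors in \eqref{five} to a positive multiple of the next. So the range of $h$ is a multiplet, and $h$ commutes with $M$, $F$ and $F^*$. Since $h$ then commutes with $k\otimes k=q^M$, each $h_{x,x+1}$ commutes with $M$, $F$ and $F^*$ on a chain of any length.

\smallskip
\emph{(b) Two ground states.} In terms of the $2\times2$ matrix units $E_{\alpha\beta}$, let
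\[
w_+=\sqrt D\,E_{12},\qquad w_0=E_{11}-tE_{22},\qquad w_-=-\sqrt D\,E_{21}.
\]
Replacing $\ket{ij}$ by $w_iw_j$ turns each vector in \eqref{five} into the zero matrix. Therefore
\begin{equation}\label{mps}
\Psi_N^{\alpha\beta}(\sigma)=(w_{\sigma_1}\cdots w_{\sigma_N})_{\alpha\beta}
\end{equation}
belongs to $\caG_N$. The vectors $\Psi_N^{11}$ and $\Psi_N^{22}$ have $M=0$. For $N\ge2$ they are linearly independent: only the first is nonzero on $({+},{-},0,\dots,0)$, and only the second on $({-},{+},0,\dots,0)$.

\smallskip
\emph{(c) A partial trace.} With $\Tr_2$ the trace over the second site,
\begin{equation}\label{markov}
\Tr_2\big[(1\otimes t^{S^3})\,g\big]=1+\frac1d .
\end{equation}
Indeed, the left side is diagonal because $g$ commutes with $M$. Let $z=1+t+t^2=td$. The third vector in \eqref{five} has squared norm $(1+t^2)z$. In the order $+,0,-$, the numbers $(1+t^2)\langle ij|g|ij\rangle$ thus form the matrix
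\[
\begin{pmatrix}
0&t^2&1+t^2-1/z\\
1&(1+t^4)/z&t^2\\
1+t^2-t^4/z&1&0
\end{pmatrix}.
\]
The product of each row with $(t,1,t^{-1})$ is $(1+t^2)(1+t)^2/z$, and $(1+t)^2/z=1+1/d$.

\subsection{The trace bound}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:trace}
For all $0<q\le1$ and $N\ge2$, the space $\caG_N$ is the sum of a multiplet of spin $0$ and a multiplet of spin $1$, and
\[
\|g_{N,N+1}G_N-G_{N+1}\|\le\tfrac23 .
\]
\end{lemma}

\begin{proof}
By \eqref{five}, the eigenvalues of $M$ on $\caG_2$ are $-1,0,0,1$, which is the first claim for $N=2$. Assume this claim for $N$, and consider
\[
T=G_N\,g_{N,N+1}\,G_N\qquad\text{on}\qquad\caG_N\otimes\bbC^3 .
\]
Then $0\le T\le1$, and the eigenspace for the eigenvalue $1$ is $\caG_{N+1}$. The largest remaining eigenvalue is the square of the norm to be estimated.

On $\caG_N\otimes\bbC^3$, the values $-2,\dots,2$ of $M$ have multiplicities $1,3,4,3,1$. By (a), the eigenspaces of $T$ are invariant. So the space splits into four multiplets, of spins $0,1,1,2$, on each of which $T$ is a scalar. Call the trace of $t^M$ on a multiplet its weight. The four weights are
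\[
1,\qquad d,\qquad d,\qquad d'=d+t^2+t^{-2}\ge d+2 .
\]
Tracing out the last site with \eqref{markov} gives the weighted sum of the four eigenvalues:
\begin{equation}\label{trace}
\Tr(t^MT)=\Big(1+\frac1d\Big)\Tr_{\caG_N}(t^M)=\Big(1+\frac1d\Big)(1+d)=d+2+\frac1d .
\end{equation}

Each multiplet has only one direction with $M=0$. By (b), at least two multiplets therefore have eigenvalue $1$. These must have spins $0$ and $1$, since any other pair has total weight at least $d+3$, which exceeds \eqref{trace}. The two remaining eigenvalues $\mu,\mu'\ge0$ then satisfy $d\mu+d'\mu'=1+1/d$, so that
\[
\mu,\mu'\le\frac1d+\frac1{d^2}\le\frac49 .
\]
This is the norm bound. As $\mu,\mu'<1$, it also proves the first claim for $N+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AKLT}]
On the first leg of \eqref{path}, apply Lemma~\ref{lem:mart} with $p_x=h_{x,x+1}$. By Lemma~\ref{lem:trace}, $\gamma_N\ge1/162$ for all $N$ and all $q>0$.

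At $h(0,0)$ the terms of the Hamiltonian commute, so $\gamma_N\ge1$. The neighboring pairs of zero energy are $00$, $0{+}$, ${-}0$ and ${-}{+}$. A ground configuration thus has $0$ or $-$ at the first site, $0$ or $+$ at the last site, and $0$ elsewhere.

It follows that $\dim\caG_m=4$ for all $m\ge2$ on the whole second leg, including $t=0$. Each $\gamma_m$ is therefore continuous on $0\le t\le1/2$ and has a positive minimum there. Proposition~\ref{prop:PVBS}, with $n=2$ and $r=1/2$, bounds the gap uniformly in $N$ and in $0<t\le1/2$.

So \eqref{path} is a gapped path from the AKLT model to a PVBS model with $n_L=n_R=1$. The path constructed in the proof of Theorem~\ref{thm:PVBS} continues it to any other such model, and Theorem~\ref{thm:flow} provides the automorphisms.
\end{proof}

\appendix
\section{Locally stable states}

The introduction of \cite{BN} defines infinite volume ground states by the condition
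\begin{equation}\label{stable}
\omega(X^*[H,X])\ge0\qquad\text{for all local }X,
\end{equation}
while the proofs there, like ours, deal with thermodynamic limits. The next lemma is not used above. It shows that both theorems hold with either definition.

\begin{lemma}
For the PVBS and AKLT models, a state on $\Gamma$ satisfies \eqref{stable} if and only if it belongs to $\caS^\Gamma$.
\end{lemma}

\begin{proof}
If $\omega\in\caS^\Gamma$, the left side of \eqref{stable} equals $\omega(X^*H_IX)\ge0$ for large $I$. Conversely, assume \eqref{stable}. Summing it over Kraus operators shows that no quantum channel acting on an interval $I$ lowers the energy. If the output of the channel is supported in $\caG_I$, then $\omega(H_I)$ is at most the energy that remains on the one or two bonds leaving $I$. In particular $\sum_x\omega(h_{x,x+1})\le2$, so $\omega(G_J)\to1$ when an interval $J$ of fixed length moves to infinity. It suffices to find channels that make the remaining energy arbitrarily small as $I\uparrow\Gamma$.

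For a PVBS model, Lemma~\ref{lem:factor} now shows that the site $x$ is empty with probability tending to $1$ as $|x|\to\infty$. So we may use the channel that resets $I$ to the vacuum.

For the AKLT model, $\sum_iw_iXw_i^*=2\Tr(X)1-X$. Iterating this map shows that the Gram matrix of the four vectors $\Psi_m^{\alpha\beta}$ is $\frac12 3^m\,1+O(1)$. Hence the map
\[
W_m:\bbC^2\otimes\bbC^2\to\caG_m,\qquad \ket{\alpha\beta}\mapsto\sqrt{2\cdot3^{-m}}\,\Psi_m^{\alpha\beta},
\]
is within $O(3^{-m})$ of a unitary $U_m$, which identifies $\caG_m$ with a left and a right qubit. By \eqref{mps},
\begin{equation}\label{extend}
\caG_{m+1}=(W_m\otimes1)(\bbC^2\otimes\caV),\qquad
\caV=\operatorname{span}\Big\{\sum_iw_i\ket\beta\otimes e_i:\beta=1,2\Big\}.
\end{equation}
The space $\caV$ involves only the right qubit and the added site, and does not depend on $m$. The analogous statement holds on the left.

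Fix $m$ and define a channel as follows. At each end of $I$ from which a bond leaves, decode the outermost $m$ sites by $U_m^*$, extended in any way to a channel, and keep the outer qubit. At the edge of a half-line, take a fixed qubit state instead. Discard the rest of $I$ and encode the two qubits by $U_{|I|}$. Since $\omega(G_J)\to1$ for $|J|=m+1$, \eqref{extend} shows that the state of the right qubit and the first site to the right of $I$ is supported in $\caV$, up to an error $O(3^{-m})+o(1)$. By \eqref{extend} with $|I|$ in place of $m$, the energy remaining on that bond is $O(3^{-m})+o(1)$, and likewise on the left. Let $I\uparrow\Gamma$ and then $m\to\infty$.
\end{proof}

\end{document}
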